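\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fs}{F^{\sharp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Calabi-Yau threefolds fibered by double planes]{On Calabi-Yau threefolds fibered by K3 surfaces of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reid asked for the classification of Calabi-Yau threefolds fibered over $\PP^1$ by weighted K3 hypersurfaces, and Mullet found those that are quasi-smooth hypersurfaces in toric weighted projective bundles. We answer the question with no assumption about an ambient space for nonsingular, relatively polarized threefolds whose general fiber is a sextic in $\PP(1,1,1,3)$. There are exactly 41 deformation families, of which four come from Mullet's list. Nineteen of them have Euler number $-28$.
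\end{abstract}
\maketitle

\section{Introduction}
The 95 families of weighted K3 hypersurfaces of \cite{Re} suggest a relative problem, also due to Reid: classify the Calabi-Yau threefolds that fiber over $\PP^1$ with general fiber in one of these families. Mullet \cite[Theorem~8.5]{Mu} solved it for threefolds that are given as quasi-smooth anti-canonical hypersurfaces in toric weighted projective bundles. This hypothesis forces every fiber, and not only the general one, to be a weighted hypersurface, and a search among hypersurfaces cannot tell how much has been left out.

Only two of the 95 families have nonsingular members: the quartics, and the sextics in $\PP(1,1,1,3)$, which are the K3 surfaces of degree two. For the second of these we remove the hypothesis of an ambient space altogether. We prove that \emph{the nonsingular Calabi-Yau threefolds with a K3 fibration and a relative polarization of degree two form exactly $41$ deformation families}, and we construct all of them. Four families consist of hypersurfaces from Mullet's list. Thirty-seven have Picard number two, and these have $h^{2,1}=128$, $100$, $72$, $44$ or $16$. No computer calculation is used.

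The paper is arranged as follows. Section~\ref{S:conv} fixes terminology. In Section~\ref{S:bundles} we modify $\PP^2$-bundles along conics, and in Section~\ref{S:cover} we show that each of our threefolds is a double cover of such a modification. Section~\ref{S:branch} studies the branch surface, whose exceptional curves supply the invariants that separate the families. In Section~\ref{S:count} we bound these invariants and show that they determine the family. In Section~\ref{S:k3} we prove existence, mostly by starting from an anti-canonical K3 surface. One numerical case behaves differently, being governed by a torsion point on an elliptic curve, and it occupies Section~\ref{S:torsion}. The main result, Theorem~\ref{T:main}, is assembled in Section~\ref{S:main}, and the appendix lists the families.

We should describe what was known. Artebani, Comparin and Guilbot \cite{ACG} gave a criterion for quasi-smoothness in any toric variety, and Mboya and Szendr\H{o}i \cite{MS} extended part of Mullet's list by allowing isolated singularities; both works concern hypersurfaces. For fibers of degree two and Picard number two, Klemm, Kreuzer, Riegler and Scheidegger \cite{KKRS} found toric complete intersections with Euler numbers $-252$, $-196$, $-140$ and $-84$ (see also \cite{DPS}). Enoki and Watari \cite{EW} used modular forms to derive the formula $56n-252$ for the Euler number, and pointed out that the remaining value $-28$ is absent from that list. General boundedness results are in \cite{EFGMS}, and a classification for certain fibers of Picard rank 19 is in \cite{DHNT}. The double cover structure in Section~\ref{S:cover} is due to Thompson \cite{Th}, under an assumption on the fibers that we verify in our setting. Calabi-Yau double covers of threefolds with $\frac12(1,1,1)$ points also appear in \cite{Le}.

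\section{Conventions and notation}\label{S:conv}
We work over $\CC$ and write $\PP(\E)=\Proj\Sym\E$. A \emph{Calabi-Yau threefold} is a nonsingular projective threefold $X$ with $\omega_X\cong\Oh_X$ and $H^1(\Oh_X)=0$. On any variety over $\PP^1$ the class of a fiber is denoted by $F$. For a Weil divisor $D$, the symbols $h^i(D)$ and $\chi(D)$ refer to its divisorial sheaf. We use \cite{BHPV} for standard facts on surfaces.

\begin{definition}\label{D:fib}
A \emph{degree two fibration} is a triple $(X,f,L)$, where $X$ is a Calabi-Yau threefold, $f\colon X\to\PP^1$ is a morphism whose general fiber is a K3 surface, and $L$ is an $f$-ample divisor class with $L^2F=2$, taken modulo $F$. A \emph{family} is a deformation equivalence class of such triples.
\end{definition}

The \emph{number of moduli} of a class of objects is its dimension as a stack, that is, the number of parameters minus the dimension of the group of coordinate changes. It may be negative. Automorphisms of the base $\PP^1$ count as coordinate changes.

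\begin{lemma}\label{L:btt}
Every family is irreducible and has $h^{2,1}(X)$ moduli.
\end{lemma}

\begin{proof}
The deformation space of $X$ is smooth of dimension $h^{2,1}(X)$ \cite{Ti}. Since $H^1(\Oh_X)=H^2(\Oh_X)=0$, the classes $L$ and $F$ extend uniquely over it. Since $H^1(X,F)=0$, so does $f$.
\end{proof}

\section{Modified projective bundles}\label{S:bundles}
\begin{construction}\label{C:Y}
Let $\E$ be a locally free sheaf of rank three on $\PP^1$, let $t_1,\dots,t_n$ be distinct points, and let $Q_i$ be a nonsingular conic in the fiber of $\PP(\E)$ over $t_i$. Blow up these conics. The strict transform $\Pi_i$ of the fiber over $t_i$ is a plane with normal bundle $\Oh(-2)$. Contracting the $\Pi_i$ gives a threefold $g\colon Y\to\PP^1$. If $t$ is a local parameter at $t_i$, then $Y$ is locally the hypersurface
\begin{equation}\label{E:local}
tz=Q_i(x_0,x_1,x_2)\quad\text{in }\mathbb A^1\times\PP(1,1,1,2).
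\end{equation}
We twist $\E$ so that $\deg\E=2-n+\beta$ with $\beta\in\{0,1,2\}$, and we say that $Y$ has \emph{invariants} $(n,\beta)$.
\end{construction}

The fiber over $t_i$ is the cone $\PP(1,1,4)$. The \emph{vertices} of these cones are the only singular points of $Y$, and they have type $\frac12(1,1,1)$. Away from the vertices $Y$ maps to $\PP(\E)$, and the cone maps onto $Q_i$. Let $H$ be the Weil divisor class that extends the pullback of $\Oh(1)$. The class group of $Y$ is freely generated by $H$ and $F$, and $2H$ is Cartier, $g$-ample and $g$-generated. Put $V_a=g_*\Oh_Y(aH)$. The sheaf $V_2$ is generated by $\Sym^2\E$ and the local sections $Q_i/(t-t_i)$.

\begin{lemma}\label{L:num}
We have $-K_Y=3H-\beta F$, $H^2F=1$ and $H^3=2+\beta-n/2$. For $a\geq-2$ we have $H^i(Y,aH+cF)=H^i(\PP^1,V_a(c))$. Moreover
\[
\chi(aH+cF)=\binom{a+2}{3}(2-n+\beta)+n\lambda_a+\binom{a+2}{2}(c+1),
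\]
where $\lambda_a=0,1,3,7,13,22$ for $a=1,\dots,6$. The threefolds with invariants $(n,\beta)$ form an irreducible class with $6n-11$ moduli.
\end{lemma}

\begin{proof}
The first assertions are computed on the blow-up, where $H$ pulls back to $\Oh(1)+\frac12\sum\Pi_i$. The fibers of $g$ have no higher cohomology in degrees $a\geq-2$. By \eqref{E:local}, the colength of $\Sym^a\E$ in $V_a$ at $t_i$ is $\sum_{1\le j\le a/2}j(2a-4j+1)=\lambda_a$. Finally, the $\PP^2$-bundles of given degree over a fixed $\PP^1$ form an irreducible stack of dimension $-8$, and each $(t_i,Q_i)$ has six parameters.
\end{proof}

In particular $(-K_Y)^3=\frac{27}{2}(4-n)$ and $\chi(-K_Y)=30-7n$.

\section{Degree two fibrations as double covers}\label{S:cover}
We first determine the graded ring of an arbitrary fiber.

\begin{lemma}\label{L:ring}
Let $Z$ be a fiber of a degree two fibration. Then $Z$ is reduced, and $R=\bigoplus_jH^0(Z,jL)$ is free over a polynomial ring $\CC[x_0,x_1,z]$ with basis $1,x_2,w,x_2w$, where $\deg x_i=1$, $\deg z=2$ and $\deg w=3$.
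\end{lemma}

\begin{proof}
We have $R^if_*\Oh(jL)=0$ for $i,j>0$, and $R^if_*\Oh_X=R^if_*\omega_X$ is torsion free by \cite[Theorem~2.1]{Ko}. By base change and duality, $R$ is Gorenstein with the same Hilbert series $(1+T^3)/(1-T)^3$ as on a general fiber. If $Z=2Z_1$, then Riemann-Roch gives $\chi(X,L-Z_1)=\chi(X,L)-\frac32$, which is absurd. So $Z$ is integral, or $Z=Z_1+Z_2$ with distinct components of degree one.

We claim that the net $R_1$ has no base curve. Suppose that $Z$ is integral and that there is one. On the normalization the moving part $M$ has $LM=1$, so all its members are prime and it is not composed with a pencil. On a resolution we get $M^2\geq1$, against the Hodge index theorem. Suppose that $Z=Z_1+Z_2$. The sections vanishing on $Z_1$ form the space $H^0(Z_2,L-Z_1)$, which has dimension at most one because $L(L-Z_1)Z_2\leq0$. So $R_1$ cuts at least a pencil of curves of degree one on $Z_1$, and such a pencil has no base curve. The same holds on $Z_2$.

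Two general elements $x_0,x_1\in R_1$ therefore cut out a scheme $W$ of length two. By adjunction, the image of $R_2$ in $H^0(W,2L)=H^0(\omega_W)$ is the kernel of the trace, which contains no nonzero $\Oh_W$-submodule. A section of $\omega_W$ with a zero spans a submodule. Hence some $z\in R_2$ has no zero on $W$. The ring $R/(x_0,x_1,z)$ is Gorenstein with Hilbert series $1+T+T^3+T^4$, so it has a basis $1,x_2,w,x_2w$.
\end{proof}

Call a member of $|-2K_Y|$ \emph{admissible} if it is nonsingular and contains no vertex.

\begin{proposition}[{cf.\ \cite{Th}}]\label{P:cover}
The degree two fibrations are exactly the double covers of the threefolds $Y$ of Construction~\ref{C:Y} branched along an admissible surface $B$ and the vertices, with $L$ the pullback of $H$. The pair $(Y,B)$ is determined by $(X,f,L)$.
\end{proposition}

\begin{proof}
Let $A$ be a local ring of $\PP^1$, with parameter $t$. By Lemma~\ref{L:ring} and Nakayama's lemma, and after completing a square, $X$ is given over $A$ by
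\[
Q(x)=\gamma z,\qquad w^2=G(x,z)\qquad\text{in }\PP_A(1,1,1,2,3),
\]
with $\gamma\in A$. If $\gamma$ is a unit, this is a double plane. Suppose it is not. The closed fiber then has a point with $x=0$. Large odd multiples of $L$ are $f$-generated, so $w\neq0$ there, and $z^3$ has a unit coefficient in $G$. In the chart $w=z$ the second equation eliminates $z$, so $X$ is nonsingular at this point only if $\gamma$ has a simple zero. After changing $z$, the first equation reads $Q(x)=tz$ with $Q$ independent of $t$. A singular point of the conic $Q$ would give a singular point of $X$ with $t=z=0$. So $Q$ is nonsingular.

The local involutions $w\mapsto-w$ glue, since they agree with the covering involution of the generic fiber. The quotient is the threefold $Y$ built from $\E=f_*\Oh(L)$ and these conics. The surface $B=\{G=0\}$ is nonsingular and misses the vertices, and $B\in|-2K_Y|$ by the Hurwitz formula.

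Conversely, an admissible $B$ defines $X=\Spec(\Oh_Y\oplus\Oh_Y(K_Y))$. Near a vertex this is the index one cover, so $X$ is nonsingular. It has trivial canonical class, and $H^1(\Oh_X)=H^1(\Oh_Y)\oplus H^1(K_Y)=0$.
\end{proof}

Both directions commute with deformations, so it remains to classify the pairs $(Y,B)$.

\section{Exceptional curves on the branch surface}\label{S:branch}
Let $B\subset Y$ be admissible. It is connected, because its fibers over $\PP^1$ are. The class $K_B=(3H-\beta F)|_B$ is $g$-ample, and Lemma~\ref{L:num} gives
\[
K_B^2=27(4-n),\qquad K_BF=18,\qquad\chi(\Oh_B)=1+\chi(-K_Y)=31-7n.
\]

\begin{proposition}\label{P:n}
We have $n\leq4$ and $e(X)=56n-252$. The family of $X$ has at least $128-28n$ moduli, with equality if and only if $h^{1,1}(X)=2$.
\end{proposition}

\begin{proof}
If $n\geq5$, then $\chi(\Oh_B)<0$. So $B$ is birationally ruled and $K_B^2\leq8\chi(\Oh_B)$, that is $29n\leq140$, a contradiction. Noether's formula gives $e(B)=264-57n$, and $e(X)=2e(Y)-e(B)-n$ with $e(Y)=6$. Now use Lemma~\ref{L:btt} and $h^{1,1}(X)\geq2$.
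\end{proof}

Thus $p_g(B)\geq2$. Write
\[
K_B=K_0+C_1+\dots+C_k,
\]
where $K_0$ is the pullback of the nef canonical class of the minimal model and the $C_j$ are the total transforms of the exceptional curves. Any irreducible curve $C\subset Y$ with $K_YC>0$ lies in $B$ and is one of the $C_j$. In particular \emph{there are only finitely many such curves}.

Put $\beta_j=FC_j$ and $s=\sum\beta_j$. By the stability of exceptional curves \cite{Ii}, the $\beta_j$ are deformation invariants. They are positive because $K_B$ is $g$-ample. From $3HC_j-\beta\beta_j=-1$ we see that $k=0$ if $\beta=0$, and that otherwise $\beta_j\equiv\beta\pmod3$. Define the \emph{weight} of $aH+cF$ to be $a\beta+3c$.

\begin{lemma}\label{L:ineq}
We have $s\le18$ and
\begin{equation}\label{E:hodge}
(18-s)^2\geq\bigl(27(4-n)+k\bigr)\textstyle\sum\beta_j^2.
\end{equation}
If $aH+cF$ is effective on $Y$ and $a\leq5$, then
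\begin{equation}\label{E:eff}
a\bigl(27(4-n)+k\bigr)+(a\beta+3c)(18-s)\geq0.
\end{equation}
\end{lemma}

\begin{proof}
We have $K_0^2=27(4-n)+k$ and $K_0F=18-s\ge0$. The Hodge index theorem for $K_0$ and $F+\sum\beta_jC_j$ gives \eqref{E:hodge}. An effective divisor $D$ with $a\leq5$ does not contain $B$, and the left side of \eqref{E:eff} is $3K_0\cdot D|_B$.
\end{proof}

Let $n=4$ and $\beta\neq0$. Call $Y$ \emph{balanced} if no effective class $aH+cF$ with $a\leq3$ has negative weight.

\begin{lemma}\label{L:bal}
Let $n=4$ and $\beta\neq0$. Then $s\leq9$, and neither $H-F$ nor $2H-2F$ is effective. If $2k+s<18$, then $Y$ is balanced. If $\beta=1$ and $k+s<18$, then $Y$ is balanced unless $2H-F$ is effective. If $Y$ is balanced, then every member of $|-K_Y|$ is integral.
\end{lemma}

\begin{proof}
Since $k\sum\beta_j^2\geq s^2$, \eqref{E:hodge} gives $s\leq9$; in particular $k\le4$ if $\beta=2$. The next three assertions follow from \eqref{E:eff}, since the weight is congruent to $a\beta$ modulo $3$. Finally $-K_Y$ has weight zero, and no nonzero class with $0\le a\leq2$ has weight zero.
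\end{proof}

\begin{proposition}\label{P:types}
Either $\beta_j=\beta$ for all $j$, or else $(n,\beta)=(4,1)$, the $\beta_j$ are $4,1,1,1,1$, and $2H-F$ is effective. The $C_j$ with $\beta_j=\beta$ are disjoint $(-1)$-curves.
\end{proposition}

\begin{proof}
Suppose that $\beta_1\geq4$. Then \eqref{E:hodge} forces $n=4$ and $(15-k)^2\geq k(k+15)$. So $k\leq5$, with equality only for $4,1,1,1,1$. By Lemma~\ref{L:bal} it suffices to show that $Y$ is not balanced. Assume that it is, and put $C=C_1$. Every member of $|-K_Y|\ne\emptyset$ cuts a canonical divisor on $B$, and so contains $C$. Hence the generic fiber of $C$ is a scheme $\xi$ of length $\beta_1$ on an integral plane cubic. On this cubic $\mathcal I_\xi(2)$ has degree $6-\beta_1$. So the restriction $V_2\to g_*\Oh_C(2H)$ is generically surjective if $\beta_1\leq5$, and injective if $\beta_1\geq7$. Also $R^1g_*\Oh_C(2H)=0$, since $H^1(\Oh_C)=0$ and $2H$ is $g$-generated.

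If $\beta_1$ is $4$ or $5$, let $D=2H-\beta F$. Then $\chi(D)=2-2\beta$ and $DC=-2\beta$. Thus $h^1(Y,D)\geq h^1(C,D)\geq2\beta-1$, and $D$ is effective of negative weight, a contradiction. If $\beta_1=7$, then $V_2$ has degree zero and no positive summand, so $|2H|$ is base point free with six sections. But $2HC=4$, so $h^0(C,2H)=5$. If $\beta_1=8$, then $k=1$ and $C\cong\PP^1$, while $h^0(Y,2H-F)\geq4$ and $(2H-F)C=2$. Both cases contradict injectivity.

Finally, if $\beta_j=\beta$ and $C_j$ were reducible, it would have a component $C_j-C_l$ of degree zero for both $F$ and $K_B$. This is impossible, as $K_B$ is $g$-ample. Disjointness follows from $C_jC_l=0$.
\end{proof}

In the first case of the proposition we say that $(Y,B)$ has \emph{standard type} $(n,\beta,k)$, and in the second that it has \emph{exceptional type}.

\begin{lemma}\label{L:h0}
If $(n,\beta)\neq(4,0)$, then $h^0(-2K_Y)=140-34n+k$.
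\end{lemma}

\begin{proof}
We have $h^0(-2K_Y)=1+h^0(2K_B)$. If $K_0^2>0$, then $h^0(2K_B)=K_0^2+\chi(\Oh_B)$ and we are done. So let $n=4$, $k=0$ and $\beta\neq0$. Then $Y$ is balanced, $-K_Y$ is nef, and $B$ is a minimal elliptic surface over a curve of genus $q=q(B)$. Restriction to $B$ gives $h^0(-K_Y)=2+q$ and $h^1(-K_Y)=q$. Let $d$ be the $F$-degree of an elliptic fiber, and let $m_i$ be the multiplicities of the multiple fibers. Since $K_B=3H-\beta F$, the numbers $d$ and $d/m_i$ are divisible by $3$. The canonical bundle formula gives
\[
18=(2q+1)d+\textstyle\sum(m_i-1)d/m_i.
\]
If $q>0$, then $q=1$, $d=6$, and there is no multiple fiber. A basis $s_0,s_1,s_2$ of $H^0(-K_Y)$ then satisfies a nonsingular cubic equation $\Psi$ on $B$. So $\Psi(s)=bl$, where $b$ is the equation of $B$ and $l$ is linear in the $s_i$. As $Y$ is rational, $l\neq0$. Modulo $l$ the cubic is a product of three linear forms independent of $l$, and one of them must vanish on the integral surface $l=0$. This is absurd, so $q=0$.

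Let $\Gamma$ be the base curve of the pencil $|-K_Y|$. It is connected, by the Koszul complex and the vanishing of $H^1(K_Y)$ and $H^2(2K_Y)=H^1(-K_Y)^*$. Each component has degree zero on $B$, so it lies in $B$ or misses $B$. Since $\Gamma$ contains the vertices, it misses $B$. Thus $|K_B|$ is base point free, there is no multiple fiber, and $h^0(2K_B)=3$.
\end{proof}

\section{Configurations of conics}\label{S:count}
Throughout this section $(n,\beta)\neq(4,0)$. Say that a type \emph{passes the count} if the threefolds $Y$ that occur for it lie in one irreducible class with at most $6n-11-k$ moduli, together with classes that have fewer than $6n-11-k$ moduli.

\begin{lemma}\label{L:count}
A type that passes the count belongs to at most one family, and this family has $h^{1,1}=2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:n} and Lemma~\ref{L:h0}, the threefolds $Y$ in a family have at least $(128-28n)-(139-34n+k)=6n-11-k$ moduli. So equality holds, and they include a dense open subset of the irreducible class. Two such families therefore share a threefold $Y$. They coincide, because the admissible members of $|-2K_Y|$ form a connected set.
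\end{proof}

Define $k(n,\beta)$ by $k(n,0)=0$ and the following table.
\begin{equation}\label{E:table}
\begin{array}{c|ccccc}
n&0&1&2&3&4\\\hline
k(n,1)&1&2&2&4&6\\
k(n,2)&0&0&0&1&4
\end{array}
\end{equation}
We will show that standard types satisfy $k\leq k(n,\beta)$ and that every type passes the count. For $k=0$ this is Lemma~\ref{L:num}, so we assume $k>0$.

\begin{proposition}\label{P:small}
If $n\leq3$, then $k\leq k(n,\beta)$ and the type passes the count.
\end{proposition}

\begin{proof}
Let $\beta=1$, so that $\deg\E=3-n$. For $n=0,1,2,3$, inequality \eqref{E:hodge} gives $k\leq2,2,3,5$. By \eqref{E:eff}, the largest summand of $\E$ then has degree at most $2,2,1,1$. Equality requires $k=2$ when $n=1$, and $k\geq3$ when $n=3$. Each $C_j$ is a section with $HC_j=0$, and so gives a surjection $\E\to\Oh$. The bounds exclude two negative summands, so $\E$ has a trivial summand. The possible splitting types are the following.

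For $(0,1,2)$ with $n=0$, and $(0,1,1)$ with $n=1$, there is only one such section, so $k=1$. We get one condition, imposed on $\E$ in the first case and on $Q_1$ in the second.

For $(0,0,2)$ with $n=1$, and $(0,0,1)$ with $n=2$, the sections are constant points of a line, and they lie on every $Q_i$. So $k\leq2$. In the first case $k=2$ and $\E$ has codimension two. In the second case the conics satisfy $k$ conditions.

For $(0,0,0)$ with $n=3$, the sections are the common points of three conics. They are finite in number, so $k\leq4$, and the conics satisfy $k$ conditions. In each of the cases so far the locus is irreducible, as one sees by choosing the sections first.

For $(-1,0,1)$ with $n=3$ we have $k\geq3$. The sections lie on $\PP(\Oh(-1)\oplus\Oh)$, the blow-up of a plane at a point $o$, and they are lines of this plane. They meet each of the three lines through $o$ that correspond to the $t_i$ in at most two points altogether. So any three of them form a triangle with one vertex on each of these lines. If $k\geq4$, the diagonals of a complete quadrilateral would be concurrent, which is impossible over $\CC$. If $k=3$, the triangle determines the $t_i$ and two points of each $Q_i$. This leaves $6+9$ of the $18$ parameters, and $\E$ is special, so the codimension is $4>k$.

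Let $\beta=2$. Then \eqref{E:hodge} gives $n\geq2$ and $k=1$. The map $\E\to g_*\Oh_{C_1}(H)=\Oh^2$ has rank two, so its kernel has degree at least $4-n$. By \eqref{E:eff}, $H-2F$ is not effective. Hence $n=3$, $\E=\Oh^2\oplus\Oh(1)$, and $C_1\subset\PP(\Oh^2)$ is the graph of a map of degree two onto the base. Choosing this map, the $t_i$ and the $Q_i$ in turn gives an irreducible space with $5+3+9=17$ of the $18$ parameters.
\end{proof}

\begin{proposition}\label{P:42}
If $(n,\beta)=(4,2)$, then $k\leq4$ and the type passes the count.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:bal}, $\E=\Oh^3$. The $Q_i$ span a four-dimensional space $W$ of quadratic forms, since a relation $\sum\gamma_iQ_i=0$ would make $\sum\gamma_iQ_i/(t-t_i)$ a section of $2H-2F$. Each $C_j$ is the graph of a map $\varphi_j\colon\ell_j\to\PP^1$ of degree two, where $\ell_j\subset\PP^2$ is a line and $\varphi_j^{-1}(t_i)=Q_i\cap\ell_j$. These fibers determine $\varphi_j$, so the lines are distinct.

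For $k=1,2$, choose the $(\ell_j,\varphi_j)$, the $t_i$ and the $Q_i$ in turn. This gives $7k+4+4(5-2k)-11=13-k$ moduli. If $k=2$ and some $Q_i$ passes through $\ell_1\cap\ell_2$, we lose two parameters and gain one.

Let $k\geq3$. Write $U_j\subset\CC^3$ for the plane that corresponds to $\ell_j$, and let $\tau_j\in\Sym^2U_j$ annihilate the pencil defining $\varphi_j$. It has rank two, and it lies in the two-dimensional space $W^\perp$. So $\tau_1,\tau_2,\tau_3$ satisfy a linear relation with nonzero coefficients.

If $\ell_1,\ell_2,\ell_3$ form a coordinate triangle, the relation forces the $\tau_j$ to be diagonal. After scaling,
\[
W=\langle x_1x_2,\ x_0x_2,\ x_0x_1,\ x_0^2+x_1^2+x_2^2\rangle.
\]
Then $W^\perp$ has only three singular members, so $k=3$. Each $\varphi_j$ has three parameters, and the $\varphi_j$ and $t_i$ determine the $Q_i$. This gives $9+4-3=10$ moduli. If some $Q_i$ passes through the vertices of the triangle, we lose three parameters and gain two.

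If the three lines meet at a point $o$, the relation forces each $\tau_j$ to be divisible by $o$. Then $W^\perp=o\cdot U$ for a plane $U$ not containing $o$, and in suitable coordinates $Q_i=x_0^2+q_i(x_1,x_2)$. These threefolds form an irreducible class with $12+4-4-3=9$ moduli. This is what is needed for both $k=3$ and $k=4$.
\end{proof}

For the rest of the section let $(n,\beta)=(4,1)$. By Lemma~\ref{L:bal}, $\E=\Oh(-1)\oplus\Oh^2$. Choose an affine coordinate $t$ in which the $t_i$ are finite. Let $\ell\subset\PP^3$ be the line $v_1=v_2=0$. A point $(u_0:u_1:v_1:v_2)$ outside $\ell$ defines the section $(u_0+u_1t:v_1:v_2)$ of $\PP(\E)$, and these are all the sections of degree zero. We identify $t$ with the point $(-t:1:0:0)$ of $\ell$, so that evaluation at $t$ is projection from $t$. The conic $Q_i$ becomes a quadric cone
\[
q_i=Q_i(u_0+u_1t_i,v_1,v_2)
\]
of rank three with vertex $t_i$. The $C_j$ with $\beta_j=1$ correspond exactly to the common zeros $p_j$ of the $q_i$ outside $\ell$. Coordinate changes form the stabilizer of $\ell$ in $\mathrm{PGL}_4$, which has dimension $11$.

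\begin{lemma}\label{L:points}
\begin{enumerate}
\item No three of the $p_j$ are collinear, and no five are coplanar.
\item A plane through $\ell$ contains at most two of the $p_j$. If it contains two, they are collinear with some $t_i$; we call them a \emph{special pair}.
\item The $q_i$ are linearly independent. If a nonzero combination of them is singular at the point $t=\infty$, then $2H-F$ is effective.
\item The configurations with $r\leq5$ points and $J$ special pairs have $13-r-J$ moduli. For $J\leq1$ they form an irreducible class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise a line or a conic would lie on all the $q_i$, giving infinitely many $p_j$.

(2) A plane through $\ell$ cuts $q_i$ in two lines through $t_i$. If it contained three of the points, each of the four $t_i$ would lie on one of their three secants, which is impossible. Two points in the plane give sections that meet in $\PP(\E)$. As they are disjoint in $Y$, they meet over some $t_i$.

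(3) Write $Q_i=a_ix_0^2+l_ix_0+c_i$ with $l_i,c_i$ forms in $x_1,x_2$. The quadric $\sum\gamma_iq_i$ is singular at $\infty$ if and only if $\sum\gamma_ia_i$, $\sum\gamma_ia_it_i$ and $\sum\gamma_il_i$ vanish. It is zero if and only if $\sum\gamma_ia_it_i^2$, $\sum\gamma_il_it_i$ and $\sum\gamma_ic_i$ vanish as well. Expanding at $t=\infty$ shows that $\sum\gamma_iQ_i/(t-t_i)$ is then a section of $2H-F$, respectively of $2H-2F$. Lemma~\ref{L:bal} excludes the latter.

(4) The $t_i$, the points and the conics have $4$, $3r-2J$ and $4(5-r)+J$ parameters.
\end{proof}

\begin{proposition}\label{P:41}
A standard type $(4,1,k)$ has $k\leq6$ and passes the count.
\end{proposition}

\begin{proof}
Up to seven of the $p_j$ impose independent conditions on quadrics. Indeed, fix one of seven points. By Lemma~\ref{L:points}(1), at most four triples of the other six are coplanar with it. So one of the ten partitions into triples gives a pair of planes that misses it. The case of fewer points is easier. Since the four $q_i$ are independent, $k\leq6$, and for $k=6$ they span all quadrics through the points. For $k\leq5$ we apply Lemma~\ref{L:points}(4).

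Let $k=6$. Restriction to the sections gives a map $V_2\to\Oh^6$ between bundles of rank six and degree zero. If it is injective, it is an isomorphism. Then the six points determine the inclusion $\Sym^2\E\subset V_2$, and hence $Y$. This gives an irreducible class with at most $18-11=7$ moduli.

Suppose it is not injective. Then every point of $\ell$ is a singular point of some quadric through the $p_j$. By Lemma~\ref{L:points}(3) there is a divisor $D\in|2H-F|$, and it contains the $C_j$ because $DC_j=-1$. So for any five sections the kernel of $V_2\to\Oh^5$ contains $\Oh(1)$, and this map cannot be surjective. Thus in some fiber of $Y$ the five points impose dependent conditions on $|2H|$. In a plane this means that four are collinear. In a cone, where no three lie on a ruling, it means that two rulings contain two points each. In both cases four of the five $p_j$ are coplanar.

Two coplanar quadruples cannot share three points. So the six points split into three pairs, any two of which are coplanar, and they lie on three concurrent lines. In suitable coordinates $y_0,\dots,y_3$ they are $(1:\pm1:0:0)$, $(1:0:\pm1:0)$ and $(1:0:0:\pm1)$. The quadrics through them are spanned by
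\[
y_1y_2,\quad y_1y_3,\quad y_2y_3,\quad y_1^2+y_2^2+y_3^2-y_0^2,
\]
and their singular points lie on the Jacobian surface $y_0y_1y_2y_3=0$. By Lemma~\ref{L:points}(2), $\ell$ lies in the plane $y_0=0$. The point $t_i\in\ell$ determines $Q_i$, except at finitely many points lying on two secants, where $Q_i$ moves in at most a pencil. So there are at most $2+4<7$ moduli.
\end{proof}

\begin{proposition}\label{P:exc}
The exceptional type passes the count.
\end{proposition}

\begin{proof}
Let $\beta_1=4$ and $D\in|2H-F|$. Equality holds in \eqref{E:hodge}, so $F+\sum\beta_jC_j\equiv2K_0$. This says that
\begin{equation}\label{E:tangent}
D|_B=2C_1+C_2+\dots+C_5
\end{equation}
numerically. Both sides are effective and orthogonal to the nef and big class $K_0$, so they are equal as divisors.

Apply Lemma~\ref{L:points}(4) to $p_2,\dots,p_5$. The configurations with $J=0$ and coplanar points form an irreducible class with $8$ moduli. We must show that the other configurations that occur have fewer moduli, which is clear if $J=2$. Let $\mathcal K$ be the kernel of the restriction $\Sym^2\E\to\Oh^4$. Then $D$ is given by a section $\Phi$ of $\mathcal K(3)$ whose value at each $t_i$ is a multiple of $Q_i$.

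Take a general configuration with $J=1$, the special pair lying over $t_1$. Then $\mathcal K$ has rank two, degree $-3$ and no positive summand, so $h^0(\mathcal K(2))=3$. The surface $D$ contains two points of a ruling over $t_1$. Hence it contains the vertex, and $\Phi$ vanishes at $t_1$. So $D$ has two parameters and determines $Q_2,Q_3,Q_4$, except that each $t_i$ where $\Phi$ vanishes costs at least one parameter and frees one. As these conics have three parameters, the general such configuration does not occur.

Let $J=0$ and let the points span $\PP^3$. Let $L_{ab}\in H^0(\E(1))$ be the equation of the line joining two of the sections. Then $\mathcal K\cong\Oh(-2)^2$, with generators $N=L_{23}L_{45}$ and $N'=L_{24}L_{35}$. So $Q_i=(N+\mu_iN')(t_i)$ with $\mu_i\in\PP^1$, and $D$ exists if and only if the four points $(t_i,\mu_i)$ lie on a curve of bidegree $(1,1)$. This is an irreducible condition of codimension one. For its general member, $D$ is a conic bundle whose discriminant has degree seven. It has seven distinct singular fibers: four where three of the sections are collinear, and three where the sections split two and two. So $D$ is nonsingular. A line $\Lambda$ in a fiber that meets three of the sections has $B\Lambda=6$, whereas \eqref{E:tangent} shows that $B\Lambda$ is odd. Again the general member does not occur.
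\end{proof}

\section{Anti-canonical K3 surfaces and existence}\label{S:k3}
Fix $(n,\beta,k)$ with $n\le4$, $(n,\beta)\neq(4,0)$ and $k\leq k(n,\beta)$. We construct $Y$ from the K3 surface that is to be its anti-canonical divisor. A \emph{root} is a class of square $-2$.

\begin{construction}
Let $\Lambda$ be the even lattice with basis $h,F,e_1,\dots,e_n,C_1,\dots,C_k$, where the $e_i$ and $C_j$ are mutually orthogonal roots and
\begin{gather*}
h^2=6-2n+2\beta,\quad hF=3,\quad F^2=0,\\
he_i=1,\quad Fe_i=0,\quad hC_j=\beta-1,\quad FC_j=\beta.
\end{gather*}
Put
\[
H=h+\tfrac12\sum e_i,\qquad\Fs=F+\tfrac\beta2\sum C_j,\qquad P=3H-\beta F-\tfrac12\sum C_j.
\]
\end{construction}

The classes $P$ and $\Fs$ span the orthogonal complement of the $e_i$ and $C_j$, and
\[
2P^2=27(4-n)+k,\qquad2P\Fs=18-k\beta,\qquad2(\Fs)^2=k\beta^2.
\]
Put $\Delta=(P\Fs)^2-P^2(\Fs)^2$. For $n=4$ we have $\Delta=81-9k\beta>0$. For $n\leq3$ we have
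\begin{equation}\label{E:third}
\Delta\geq\tfrac13(P\Fs)^2.
\end{equation}
Indeed, this says $3k\beta^2(27(4-n)+k)\leq2(18-k\beta)^2$. At the five nonzero entries of \eqref{E:table} with $n\le3$ it reads $327\leq578$, $498\leq512$, $336\leq512$, $372\leq392$ and $336\leq512$. In all cases $\Lambda$ is hyperbolic.

\begin{lemma}\label{L:roots}
\begin{enumerate}
\item The roots orthogonal to $F$ are the classes $\pm\delta+cF$, where $\delta$ runs over a set of mutually orthogonal roots with $h\delta=1$ that includes the $e_i$. The classes $P$ and $\Fs$ are nonnegative on all these $\delta$ and $F-\delta$, and among these $P$ vanishes only on the $e_i$.
\item A root $\delta$ with $\delta F>0$ has $\delta\Fs>0$ or is one of the $C_j$.
\item A root $\delta$ with $\delta\Fs>0$ has $\delta P\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be a root, let $a$ be its coefficient of $h$, and put $r=\delta F$, $q=\delta\Fs$ and $p=\delta P$. Let $\delta'$ be its projection to the span of $P$ and $\Fs$. Then $\delta e_i\equiv a\pmod2$ and
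\begin{equation}\label{E:proj}
\delta'^2=-2+\tfrac12\sum(\delta e_i)^2+\tfrac12\sum(\delta C_j)^2.
\end{equation}

Parts (1) and (2) are clear if $k=0$. Let $k>0$, and suppose that $r=0$ or that $r>0\geq q$. We have $\delta'^2=q^2/(\Fs)^2-\mu a^2$, where
\[
\mu=\frac{\Delta}{9(\Fs)^2}=\frac{18-2k\beta}{k\beta^2}-\frac{3(4-n)}2.
\]
By Cauchy-Schwarz, $\frac12\sum(\delta C_j)^2\geq(q-r)^2/(\Fs)^2$. Hence
\[
\mu a^2+\tfrac12\sum(\delta e_i)^2\leq2,
\]
strictly if $r>0$. At $k=k(n,1)$ the values of $\mu$ are $10,\frac52,4,1,1$. For the types $(3,2,1)$ and $(4,2,2)$ they are $2$ and $\frac54$. As $\mu$ decreases with $k$, we get $a=0$ except for the types $(4,2,3)$ and $(4,2,4)$.

If $a=0$, write $\delta=cF+\sum m_ie_i+\sum c_jC_j$. Then $r=\beta\sum c_j$, $q=c(\Fs)^2$ and $\sum m_i^2+\sum c_j^2=1+cr$. So $\delta=\pm e_i+cF$ if $r=0$, and $\delta=C_j$ if $r>0\geq q$.

In the two remaining types $\mu=\frac12$ or $\frac18$, and $a=2b$ is even. Put $D=2H-F$ and write $\delta=bD+cF+\sum m_ie_i+\sum c_jC_j$ with $b\ne0$. Then
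\[
r=6b+2\sum c_j,\qquad q=6b+2kc,\qquad\sum m_i^2+\sum c_j^2=1+2b^2+cr.
\]
If $r>0\geq q$, then $k=4$ and $b=\pm1$. For $b=1$ we get $c\leq-1$ and $\sum c_j^2\leq3-r\leq1$, hence $r\geq4$, which is absurd. For $b=-1$ we get $c\leq0$ and $\sum c_j^2\leq3$, while $\sum c_j\geq4$. If $r=0$, the equations force $b=\pm1$. Up to sign and multiples of $F$, the root is then $\delta=F-D+C_{j_1}+C_{j_2}+C_{j_3}$ with distinct indices. These roots are orthogonal to each other and to the $e_i$. They satisfy $h\delta=1$, $\delta\Fs=2k-6$ and $\delta P=6-k$, while $(F-\delta)\Fs=6$ and $(F-\delta)P=3$. This proves (1) and (2).

For (3), suppose that $p<0<q$. Write $\delta'=\frac a3P+y\Fs$. Solving for the coefficients gives $a>0>y$, so
\begin{equation}\label{E:neg}
\delta'^2=\tfrac a3p+yq<0.
\end{equation}
Let $n\leq3$. Increasing $y$ until $p=0$ increases $\delta'^2$. By \eqref{E:third},
\[
\delta'^2<-\frac{a^2P^2\Delta}{9(P\Fs)^2}\leq-\frac{(4-n)a^2}2.
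\]
This contradicts \eqref{E:proj} for both parities of $a$.

Let $n=4$. By \eqref{E:proj} and \eqref{E:neg}, $a$ is even, $\delta e_i=0$ and $|\delta C_j|\leq1$. If $\beta=1$, then $\delta'=aH+cF^\sharp$ with $c\in\ZZ$ and $\delta C_j\equiv c\pmod2$. So
\[
a^2+3ac+k\lfloor c^2/4\rfloor=-1.
\]
For odd $c$ the left side is even. For even $c$, reduction modulo $4$ gives $k=3$, and reduction modulo $3$ gives a contradiction. If $\beta=2$, then $\delta C_j$ is even, so $\delta=bD+c\Fs$ with $a=2b$, $c\in\ZZ$ and
\[
(2b+3c)^2-(9-2k)c^2=-2.
\]
This fails modulo $4$ for even $k$, and modulo $7$ for $k=1$. For $k=3$ we have $p=3b+6c\leq-3$, and \eqref{E:neg} gives $\delta^2<-2$.
\end{proof}

\begin{proposition}\label{P:exist}
The standard type $(n,\beta,k)$ occurs.
\end{proposition}

\begin{proof}
An even hyperbolic lattice of rank $\rho$ whose discriminant group has fewer than $22-\rho$ generators is the Picard lattice of a K3 surface, provided $\rho\le20$ (\cite[Corollary~1.12.3]{Ni} and \cite[Corollary~1.9]{Mo}). This applies if $\rho\leq10$. Otherwise $(n,\beta)=(4,1)$ and $\rho\leq12$. Then $\langle h,F,e_1,C_1\rangle$ has odd determinant $-35$, and the $e_i$ and $C_j$ span a sublattice of corank two with determinant $\pm2^{n+k}$. So eight generators suffice. Let $\widetilde S$ be a K3 surface with Picard lattice $\Lambda$.

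After a change of sign and reflections, we may assume that $F$ is the class of an elliptic pencil and that $h$ is nonnegative on the components of its fibers. By Lemma~\ref{L:roots}(1), every reducible fiber has two components $\delta$ and $F-\delta$, of $h$-degrees one and two. By the whole lemma, $\Fs$ and $P$ are nef, and the only curves orthogonal to both are among the $e_i$ and $C_j$. Since $C_j$ is effective and orthogonal to both, it is an irreducible curve.

The class $h$ embeds $\widetilde S$ as an anti-canonical divisor in $\PP(\E)$, where $\E$ is the direct image of $\Oh(h)$. Riemann-Roch gives $\deg\E=2-n+\beta$. Apply Construction~\ref{C:Y} to the conics $Q_i=F-e_i$. The strict transform $S\in|-K_Y|$ is obtained from $\widetilde S$ by contracting the $e_i$ to the vertices. The class $-K_Y$ pulls back to $N+\frac12\sum e_i$, where $N=3h+\sum e_i-\beta F$.

We claim that $H^1(\widetilde S,N)=0$. If $P^2>0$, Kawamata-Viehweg vanishing applies to $\lceil P\rceil=N+\sum e_i$, and this class has degree $-1$ on each $e_i$. If $P^2=0$, then $2P=2N+\sum e_i$ is primitive and is the class of an elliptic pencil. So the effective root $N$ is a proper part of a fiber, and $h^0(N)=1=\chi(N)$. This proves the claim. Since $H^1(\Oh_Y)=0$, it follows that $H^1(Y,-K_Y)=0$. Hence $|-2K_Y|$ cuts the complete system $|2P|+\sum C_j$ on $\widetilde S$.

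Next we show that $|2P|$ is base point free. By \cite{SD}, a nef class on a K3 surface has base points only if it is big and has degree one on some class $E$ with $E^2=0$. Suppose that $2PE=1$. Then $E(\sum e_i+\sum C_j)$ is odd, so the projection $E'$ has $E'^2\geq\frac12$. The Hodge index theorem gives $P^2\leq\frac12$. Thus $n=4$, $k=1$ and $E'=P$. But then $E$ has coefficient $3$ at $h$, all $Ee_i$ are odd, and $E'^2\geq2$, a contradiction.

The general $B\in|-2K_Y|$ therefore meets $S$ in a nonsingular curve that contains the $C_j$ and no vertex. So $B$ is nonsingular along $S$. It is nonsingular elsewhere by Bertini's theorem, because $2S\in|-2K_Y|$. The $C_j$ are $(-1)$-curves on $B$. Finally
\[
h^0(-2K_Y)=(30-7n)+h^0(2P)=140-34n+k,
\]
so by Lemma~\ref{L:h0} there are no other exceptional classes.
\end{proof}

\begin{proposition}\label{P:existexc}
The exceptional type occurs.
\end{proposition}

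\begin{proof}
Let $D$ be the blow-up of $\PP^2$ at the six vertices of a complete quadrilateral and at two general points. Write $l$ for the class of a line and $\varepsilon_1,\dots,\varepsilon_8$ for the exceptional curves. This is a weak del Pezzo surface whose only $(-2)$-curves are the four sides $C_2,\dots,C_5$. Put $Z=C_2+\dots+C_5$, $C_1=\varepsilon_8$ and
\[
F=7l-2(\varepsilon_1+\dots+\varepsilon_6)-3\varepsilon_7-4\varepsilon_8.
\]
Then $F^2=0$, $K_DF=-2$, $FC_1=4$, and $FC_j=1$ for $j\geq2$. By the Hodge index theorem $F$ is nonnegative on $(-1)$-curves, so it defines a conic bundle. The class $-K_D$ embeds it in a bundle $\PP(\E)$ with $\deg\E=-1$. Apply Construction~\ref{C:Y} to four nonsingular fibers of $D$. Then $Y$ has invariants $(4,1)$, and $D$ embeds in $Y$ away from the vertices, with $H|_D=-K_D$. By adjunction $D\sim2H-F$.

The classes $2H$, $4H-F$ and $-2K_Y=6H-2F$ restrict on $D$ to
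\[
-2K_D,\qquad(l-\varepsilon_7)+Z,\qquad2C_1+Z.
\]
The first two restrictions have no $H^1$; for the second, note that it has degree $-1$ on each component of $Z$. Starting from $H^1(Y,F)=0$, we obtain $H^1(Y,2H)=H^1(Y,4H-F)=0$. So $|4H-F|$ and $|-2K_Y|$ cut complete systems on $D$. Since $|-2K_Y|\supseteq3D+|F|$, its base locus lies in $C_1\cup Z$. A member that cuts $2C_1+Z$ on $D$ is nonsingular along $Z$. A general $D'\in|4H-F|$ misses $C_1$, so the member $D+D'$ is nonsingular along $C_1$. Hence the general member $B$ is admissible. It contains the $(-1)$-curve $C_1$, which has $FC_1=4$.
\end{proof}

\section{The threefolds with invariants $(4,0)$}\label{S:torsion}
In the remaining case $-K_Y=3H$ and $H^3=0$. Put $R=\bigoplus_jH^0(Y,jH)$.

\begin{proposition}\label{P:40}
If $Y$ has invariants $(4,0)$ and carries an admissible surface, then $R$ is a polynomial ring on generators of degrees $1,2,m$ with $1\leq m\leq6$. Each $m$ gives exactly one family, and these six families have $24,20,18,17,16,16$ moduli.
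\end{proposition}

\begin{proof}
Here $k=0$, so $H$ is nef. By \eqref{E:eff}, an effective class $aH+cF$ with $a\leq5$ has $c\geq0$. So $\E$ is $\Oh(-2)\oplus\Oh^2$ or $\Oh(-1)^2\oplus\Oh$.

We will use the following observation. Suppose that two homogeneous elements of $R$ cut out a reduced connected curve $\Gamma$ on whose components $H$ has degree zero. Let $\Oh_\Gamma(j)$ be the quotient of $\Oh_Y(jH)$ by these two elements. A nonzero section of $\Oh_\Gamma(j)$ has no zeros, as one sees by squaring it. So $\bigoplus_{j\ge0}H^0(\Oh_\Gamma(j))$ is $\CC$ or a polynomial ring in one variable. If that variable lifts to $R$, the three elements generate $R$. They have no common zero, and they are algebraically independent because $H^2\not\equiv0$.

\emph{Step 1: the case $\E=\Oh(-2)\oplus\Oh^2$.} Let $\Gamma$ be the strict transform of the section $x_1=x_2=0$. Its $H$-degree is $-2$ plus half the number of vertices on it. So $\Gamma$ contains all four vertices, has degree zero, and is cut out by $x_1$ and $x_2$. Multiplied by $\prod(t-t_i)^3$, the equation of $B$ is a section $G$ of $(\Sym^6\E)(12)$, and $G(t_i)$ is a nonzero multiple of $Q_i^3$. The coefficient of $x_0^6$ is a nonzero constant, so an automorphism of $\E$ removes the terms in $x_0^5$. Then $Q_i=x_0^2+q_i(x_1,x_2)$. These threefolds form an irreducible class with $9$ moduli.

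On any such threefold, interpolating the $q_i$ gives an element $y=(x_0^2+q(t;x_1,x_2))/\prod(t-t_i)$ of $R_2$ with no zero on $\Gamma$. Sections of odd degree vanish at the vertices. So $R=\CC[x_1,x_2,y]$, and $|6H|$ is base point free of dimension $15$. This is the family $m=1$.

\emph{Step 2: the ring when $\E=\Oh(-1)^2\oplus\Oh$.} Let $x$ span $R_1$. Its divisor $D$ is an integral rational surface with rational double points, and $-K_D=2H|_D$. By Lemma~\ref{L:num}, $\chi(jH)=\lfloor j/2\rfloor+1$ for $0\leq j\leq6$. Let $y\in R_2$ be general, and let $\Gamma\in|-K_D|$ be the curve $x=y=0$. It is connected because $H^1(K_D)=0$, and $\chi(\Oh_\Gamma(j))=0$ for $1\leq j\leq6$.

Let $m$ be the least positive integer with $H^0(\Oh_\Gamma(m))\neq0$. For $j<m$, every element of $R_j$ is a polynomial in $x$ and $y$. Since $B$ is integral, its equation is not such a polynomial, so $m$ exists and $m\leq6$. Comparing with $\chi(jH)$ gives $H^1(Y,jH)=0$ for $0\le j<m$, and hence $H^1(D,(m-2)H)=0$. So a nonzero section of $\Oh_\Gamma(m)$ lifts to some $z\in R_m$. In particular $m\geq2$.

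Each component of the divisor of $z|_D$ has intersection zero with the nef divisor $\Gamma$. By Zariski's lemma this divisor is $r\Gamma+\Gamma'$ with $\Gamma'$ disjoint from $\Gamma$ and $r$ rational. Here $r<1\leq m/2$, so $\Gamma'\neq0$. Thus a multiple of $-K_D$ defines a relatively minimal elliptic fibration on the minimal resolution of $D$. By the canonical bundle formula, the anti-canonical system of that surface is either the pencil of fibers or the reduction of the unique multiple fiber. As $y$ is general and $R_2$ maps onto $H^0(-K_D)$, the curve $\Gamma$ is reduced. Therefore $R=\CC[x,y,z]$.

\emph{Step 3: we may assume that $\Gamma$ is nonsingular.} In $\PP(\E)$ the surface $x=0$ is $\PP^1\times\PP^1$. The section $y|_D$ corresponds to a curve $\Gamma_0$ of bidegree $(2,2)$ through the four schemes $\xi_i=Q_i\cap\{x=0\}$ of length two. Let $\mathcal P$ be the space of such data $(t_i,Q_i,\Gamma_0)$. It is cut out by eight equations in a space of dimension $32$, so its components have dimension at least $24$. The locus where $\Gamma_0$ contains exactly $j$ of the fibers over the $t_i$ has dimension $24-j$. Hence the locus where $\Gamma_0$ is singular has dimension $23$. At a general point of one of its components of that dimension, $\Gamma_0$ is either an irreducible nodal curve, or the union of the fiber over one $t_i$ and a nonsingular curve meeting it twice. In both cases $\Oh_\Gamma(2)$ pulls back to a general element of $\Pic^0\Gamma_0=\CC^*$: in the first case vary the embedding of $\Gamma_0$, and in the second vary $\xi_i$.

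Since $\chi(\Oh_\Gamma(m))=0$, the locus $\Theta\subset\mathcal P$ where this sheaf has a section is locally defined by one determinant. So it has dimension at least $23$ everywhere. Near our point of $\Theta$, the number $m$ and $h^0(\Oh_\Gamma(m))=1$ are constant. Thus $x$, $y$, $z$, and with them $B$, extend over $\Theta$, and $\Oh_\Gamma(2m)$ stays trivial. This neighborhood in $\Theta$ therefore contains points where $\Gamma_0$ is nonsingular.

\emph{Step 4: the families.} If $\Gamma_0$ is nonsingular, then $\Gamma\cong\Gamma_0$ contains no vertex, and $m$ is the order of $H|_\Gamma=\Oh_{\Gamma_0}(-1,1)$. For $2\leq m\leq6$, the curves $\Gamma_0$ of order $m$ form an irreducible variety of dimension seven, because the modular curve $X_1(m)$ is irreducible. So there is at most one family for each $m$.

Conversely, choose such a curve, four points $t_i$, and nonsingular conics $Q_i$ through its fibers. The lifting argument of Step 2 gives $R=\CC[x,y,z]$. The system $|6H|$ is base point free if $m$ divides $6$. For $m=4,5$ its base locus is $\Gamma$, along which the term $yz$ or $xz$ makes the general member nonsingular. So the family exists.

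The data have $7+4+12-11=12$ moduli. This is the number of moduli of $Y$, except that for $m=2$ the curve $\Gamma$ moves in a pencil and $Y$ has $11$ moduli. For $m=2,\dots,6$ we have $\dim|6H|=9,6,5,4,4$, which gives the stated numbers. Finally, $Y\to\Proj R=\PP(1,2,m)$ has connected fibers, so on a general $B$ the class $K_B$ is numerically $9/m$ times an elliptic fiber. Hence $h^0(jK_B)$ is asymptotic to $9j/m$. Plurigenera are deformation invariants \cite{Ii}, so the six families are distinct.
\end{proof}

\section{The classification}\label{S:main}
We can now state the main result. Recall that $k(n,\beta)$ is given by \eqref{E:table}.

\begin{theorem}\label{T:main}
There are exactly $41$ families of degree two fibrations, namely:
\begin{enumerate}
\item one family for each of the $34$ standard types $(n,\beta,k)$ with $0\leq n\leq4$, $(n,\beta)\neq(4,0)$ and $0\leq k\leq k(n,\beta)$, having $(h^{1,1},h^{2,1})=(2,128-28n)$;
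\item one family of exceptional type, having Hodge numbers $(2,16)$;
\item six families with $(n,\beta)=(4,0)$, indexed by $m=1,\dots,6$, having Hodge numbers $(10,24)$, $(6,20)$, $(4,18)$, $(3,17)$, $(2,16)$ and $(2,16)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{P:cover} and~\ref{P:n}, every degree two fibration comes from a pair $(Y,B)$ with $n\leq4$. The invariants $(n,\beta)$ are constant in a family, since they are determined by $e(X)$ and by $L^3$ modulo $6$. So is the type. The case $(4,0)$ is Proposition~\ref{P:40}, where the Hodge numbers follow from Lemma~\ref{L:btt} and $e(X)=-28$. In the other cases, Propositions~\ref{P:types}, \ref{P:small}, \ref{P:42}, \ref{P:41} and~\ref{P:exc} show that only the listed types can occur and that each passes the count. By Lemma~\ref{L:count}, each has at most one family, with $h^{1,1}=2$. Each occurs by Propositions~\ref{P:exist} and~\ref{P:existexc}.
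\end{proof}

\begin{corollary}
The K3-fibered Calabi-Yau threefolds of Picard number two that carry a divisor $L$ with $L^2F=2$ form exactly $37$ families. Exactly four of these consist of hypersurfaces in weighted $\PP(1,1,1,3)$-bundles with $L=\Oh(1)$.
\end{corollary}

\begin{proof}
When the Picard number is two, one of $\pm L$ is $f$-ample, so the theorem applies. If $n=0$, then $X$ is the hypersurface $w^2=G$ in a toric $\PP(1,1,1,3)$-bundle. If $n>0$, the ring of the fiber over $t_1$ needs a generator of degree two, so that fiber is not a sextic in $\PP(1,1,1,3)$.
\end{proof}

\section{Final remarks}
All the threefolds in Theorem~\ref{T:main} are simply connected, because their fibers are reduced and the general fiber is simply connected. The Euler number $-28$ noted in \cite{EW} is attained by nineteen families, fifteen of which have Picard number two.

For Picard number two, the Hodge numbers, the cubic form and the second Chern class depend only on $(n,\beta)$. All fifteen pairs occur, and as many as eight families share one pair. A similar phenomenon for hypersurfaces fibered by quartics was observed by Gross \cite{Gr}.

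We have not treated singular threefolds, or the other 94 families of fibers. Our method rests on the branch surface, for which quartic fibers offer no evident substitute, and in those cases we add nothing to the results of \cite{Mu} and \cite{MS}.

\appendix
\section{The list of families}
With the normalization of Construction~\ref{C:Y}, Lemma~\ref{L:num} and Riemann-Roch give
\[
L^3=4+2\beta-n,\qquad L^2F=2,\qquad c_2L=52+8\beta-10n,\qquad c_2F=24.
\]
The first row of the table consists of the families from Mullet's list.
\[
\begin{array}{c|r|l|l|l|c}
n&e(X)&\beta=0&\beta=1&\beta=2&\text{total}\\\hline
0&-252&k=0&k=0,1&k=0&4\\
1&-196&k=0&k=0,1,2&k=0&5\\
2&-140&k=0&k=0,1,2&k=0&5\\
3&-84&k=0&k=0,\dots,4&k=0,1&8\\
4&-28&m=1,\dots,6&k=0,\dots,6;\ \text{exceptional}&k=0,\dots,4&19
\end{array}
\]

\end{document}
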